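\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,mathrsfs,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}_{1,S}(\Omega)}
\newcommand{\G}{\mathscr{G}_S}
\newcommand{\es}{\mathcal{ES}}
\newcommand{\var}{\mathtt{var}}
\newcommand{\la}{\mathtt{a}}
\newcommand{\lb}{\mathtt{b}}
\newcommand{\bla}{\mathbf{a}}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{Exact Conditions for the Gibbs Properties of Equilibrium States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the continuous potentials on $E^{\Z^d}$ whose equilibrium states are both DLR Gibbs and weak Bowen-Gibbs. Makhmudov and Verbitskiy showed that extensibility of the potential is sufficient. We prove that a periodic version of their condition is necessary and sufficient. For the weak Bowen-Gibbs property alone, we find the optimal condition on the variations, which is $\sum_{n\le N}n^{d-1}\var_n\phi=o(\log N)$. Both results rest on an inequality of Lanford-Ruelle type that holds for every continuous potential.
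\end{abstract}

\maketitle

\section{Introduction}

Statistical Mechanics and Dynamical Systems use different notions of a Gibbs measure. Let $\Omega=E^{\Z^d}$ with $2\le |E|<\infty$, and let $\M$ be the set of probability measures invariant under the shifts $(S^i\omega)_j=\omega_{i+j}$. A measure is \textit{Gibbs in the sense of Dobrushin, Lanford and Ruelle} (DLR) if its conditional probabilities in finite volumes have positive continuous versions. Bowen's approach \cite{Bowen} compares the measures of cylinders with ergodic sums. Let $|i|$ be the maximum norm, and put $\Lambda_n=\{i:|i|\le n\}$ and $S_\Lambda\phi=\sum_{i\in\Lambda}\phi\circ S^i$. A measure $\mu\in\M$ is \textit{weak Bowen-Gibbs} for $\phi\in C(\Omega)$ if
\begin{equation}\label{wbg}
\log\mu[\omega_{\Lambda_n}]=S_{\Lambda_n}\phi(\omega)-|\Lambda_n|P(\phi)+o(|\Lambda_n|)
\end{equation}
uniformly in $\omega$. Here $P(\phi)$ is the pressure, that is, the maximum of $h(\tau)+\int\phi\,d\tau$ over $\tau\in\M$. The maximizers are the \textit{equilibrium states}, and they form the set $\es(\phi)$.

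Any ergodic measure is an equilibrium state of a suitable continuous potential \cite{Israel,Ruelle}. One therefore asks which potentials have Gibbsian equilibrium states. Most answers involve the variations and the oscillations
\begin{align*}
\var_n\phi&=\sup\{\phi(\xi)-\phi(\eta):\ \xi_j=\eta_j\text{ for }|j|<n\},\\
\delta_i\phi&=\sup\{\phi(\xi)-\phi(\eta):\ \xi_j=\eta_j\text{ for }j\ne i\}.
\end{align*}
The following results are the closest to ours.
\begin{itemize}
\item Lanford and Ruelle \cite{LR} proved the DLR property for absolutely summable interactions. Sinai \cite{Sinai} and Bowen \cite{Bowen} treated \textit{H\"older} potentials. Hedges \cite{Hedges} bounded ratios of cylinder measures on general subshifts for potentials with \textit{summable variations}.

\item Pfister and Sullivan \cite{PS19,PS20} proved \eqref{wbg} for summable interactions and for potentials with \textit{summable oscillations}, $\sum_i\delta_i\phi<\infty$.

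\item Berghout, Fern\'andez and Verbitskiy \cite{BFV} characterized the $g$-measures that are DLR Gibbs.

\item Makhmudov and Verbitskiy \cite[Theorem A]{MV}, working with $d=1$, proved both Gibbs properties for \textit{extensible} potentials. Let $\omega^a$ be $\omega$ with the letter $a$ written at the origin. Extensibility means that for all $a,b\in E$ the functions
\begin{equation}\label{ext}
S_{\Lambda_n}\phi(\omega^b)-S_{\Lambda_n}\phi(\omega^a)
\end{equation}
converge uniformly in $\omega$.

\item For general continuous potentials, the lower bound in \eqref{wbg} can fail (Hofbauer \cite{Hofbauer}), and so can the upper bound (Ranu \cite{Ranu}).
\end{itemize}

Extensibility is not necessary for the conclusion of \cite[Theorem A]{MV}; see Remark \ref{nonext}. We obtain the exact condition by imposing periodic boundary conditions in \eqref{ext}. Let $\omega^{(n)}$ be the $(2n+1)\Z^d$-periodic configuration that equals $\omega$ on $\Lambda_n$, and put
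$$
H_n^\phi(\omega)=S_{\Lambda_n}\phi(\omega^{(n)}),\qquad
r_n^{a,b}(\omega)=H^\phi_n(\omega^b)-H^\phi_n(\omega^a).
$$
We call $\phi$ \textit{periodically extensible} if $r_n^{a,b}$ converges uniformly for all $a,b\in E$. Two potentials are \textit{weakly cohomologous}, written $\phi\sim\psi$, if $\int(\phi-\psi)\,d\tau$ does not depend on $\tau\in\M$. We describe specifications by cocycles (Section \ref{sec:dlr}), and $\rho^f$ denotes the cocycle of a potential $f$.

\begin{main}\label{A}
For $\phi\in C(\Omega)$ the following are equivalent:
\begin{itemize}
\item[(1)] $\phi$ is periodically extensible;
\item[(2)] every $\mu\in\es(\phi)$ is DLR Gibbs and weak Bowen-Gibbs for $\phi$;
\item[(3)] some $\mu\in\es(\phi)$ is DLR Gibbs and weak Bowen-Gibbs for $\phi$;
\item[(4)] $\phi$ is weakly cohomologous to a potential with summable oscillations;
\item[(5)] there is a compact set $\mathcal K$ of cocycles such that, for every $f\in C(\Omega)$ with summable oscillations, each $\mu\in\es(\phi+f)$ is DLR Gibbs for $\rho+\rho^f$ with some $\rho\in\mathcal K$.
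\end{itemize}
In this case $\es(\phi)$ is the set of translation-invariant DLR Gibbs measures for the cocycle determined by $\lim_n r_n^{a,b}$.
\end{main}

For $d=1$, these are precisely the potentials weakly cohomologous to extensible ones. The main gain over \cite{MV} is thus the converse, together with a test that involves only the periodic orbit sums of $\phi$. Condition (5) shows that the DLR property alone characterizes the same class, provided that it persists uniformly under perturbations. Condition (4) is a form of Sullivan's theorem \cite{Sullivan,BGMMT}.

Our second result needs no hypothesis beyond continuity. Define
$$
\bar r^{a,b}(\omega)=\lim_{m\to\infty}\ \liminf_{n\to\infty}\ \sup_{\xi\in[\omega_{\Lambda_m}]}r_n^{a,b}(\xi)\in[-\infty,\infty].
$$

\begin{main}\label{B}
Let $\phi\in C(\Omega)$, $\mu\in\es(\phi)$ and $a,b\in E$. For $\mu$-almost every $\omega$ with $\bar r^{a,b}(\omega)<\infty$,
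$$
\mu(b\,|\,\omega_{\{0\}^c})\le e^{\bar r^{a,b}(\omega)}\,\mu(a\,|\,\omega_{\{0\}^c}).
$$
Equality holds at almost every $\omega$ for which $r_n^{a,b}(\xi)$ has a finite limit as $n\to\infty$ and $\xi\to\omega$.
\end{main}

To prove this, we perturb $\phi$ by a combination of two cylinder indicators and show that the pressure does not increase. The argument tolerates an exponentially small error in the potential. This allows us to establish \eqref{wbg} well beyond the class in Theorem \ref{A}. For $d=1$, put
$$
D_n(\phi)=\sup\{S_{[0,n)}\phi(\xi)-S_{[0,n)}\phi(\eta):\ \xi_{[0,n)}=\eta_{[0,n)}\}.
$$

\begin{main}\label{C}
\textup{(1)} Let $\phi=\phi_1+\phi_2$ with $\phi_1,\phi_2\in C(\Omega)$ and $\phi_1$ periodically extensible. Suppose that
$$
\sum_{n=1}^N n^{d-1}\var_n\phi_2=o(\log N),
$$
or that $d=1$ and $D_n(\phi_2)=o(\log n)$. Then every $\mu\in\es(\phi)$ is weak Bowen-Gibbs for $\phi$.

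Conversely, let $(v_n)_{n\ge0}$ be positive and non-increasing with limit $0$, and put $V(N)=\sum_{n=1}^Nn^{d-1}v_n$.

\textup{(2)} If $\limsup_N V(N)/\log N>0$, there is a potential $\phi$ with $\var_n\phi\le v_n$ for all $n$ such that no $\mu\in\es(\phi)$ is weak Bowen-Gibbs for $\phi$.

\textup{(3)} If $V$ is unbounded, there is a potential $\phi$ with $\var_n\phi\le v_n$ for all $n$ such that no $\mu\in\es(\phi)$ is DLR Gibbs.
\end{main}

Since $\delta_i\phi\le\var_{|i|}\phi$, this settles both questions for every modulus of continuity. The bound $\var_n\phi\le v_n$ guarantees the DLR property if and only if $V(N)=O(1)$, and it guarantees the weak Bowen-Gibbs property if and only if $V(N)=o(\log N)$. For example, $\var_n\phi=o(n^{-d})$ implies \eqref{wbg}, while $\var_n\phi\le cn^{-d}$ does not, however small $c>0$ is.

Part (1) covers Bowen's class, where $D_n$ is bounded, and sums of Bowen and extensible potentials. By Theorem \ref{A}, an equilibrium state of any potential in part (1) is DLR Gibbs exactly when the potential is periodically extensible. Sub-logarithmic growth of $D_n$ was used earlier by Pavlov \cite{Pavlov} as a condition for uniqueness.

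One might hope that the DLR property at all temperatures, and under all H\"older perturbations, already forces periodic extensibility. Our last result disproves this.

\begin{main}\label{D}
There is a continuous potential $\phi$ on $\{\pm1\}^{\Z}$ which is not periodically extensible and has the following property. For every $\beta\ge0$ and every H\"older $f$, the potential $\beta\phi+f$ has a unique equilibrium state, and this state is DLR Gibbs.
\end{main}

We do not know whether the compactness in Theorem \ref{A}(5) can be dropped.

\medskip
The remaining sections are arranged as follows.
\begin{itemize}
\item Section \ref{sec:dlr} fixes notation and collects standard facts.
\item Section \ref{sec:bowen} derives the weak Bowen property of DLR Gibbs measures.
\item Section \ref{sec:periodic} relates periodic orbit sums to cocycles.
\item Section \ref{sec:proofs} contains the proofs of Theorems \ref{A}--\ref{D}.
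\end{itemize}

\section{DLR Formalism and Pressure}\label{sec:dlr}

We fix distinct letters $\la,\lb\in E$ and write $\bla$ for the constant configuration with letter $\la$. A function is \textit{local} if it depends on finitely many coordinates. All error terms are uniform in the configurations involved.

\subsection{Specifications and cocycles}
In this paper a \textit{cocycle} is a real function $\rho(\xi,\eta)$, defined for configurations that differ at finitely many sites, such that
$$
\rho(\xi,\zeta)=\rho(\xi,\eta)+\rho(\eta,\zeta),\qquad \rho(S^i\xi,S^i\eta)=\rho(\xi,\eta),
$$
and the functions $\rho^{a,b}(\omega)=\rho(\omega^b,\omega^a)$ are continuous. These functions determine $\rho$. We put
$$
\|\rho\|=\max_{a,b}\|\rho^{a,b}\|_\infty,\qquad \var_k\rho=\max_{a,b}\var_k\rho^{a,b}.
$$
Compactness in Theorem \ref{A} refers to this norm. The formula
$$
\gamma^\rho_\Lambda(\omega_\Lambda|\omega_{\Lambda^c})=\Big(\sum_{\xi_\Lambda\in E^\Lambda}e^{\rho(\xi_\Lambda\omega_{\Lambda^c},\,\omega)}\Big)^{-1}
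$$
is a bijection between cocycles and positive continuous translation-invariant specifications \cite[Section 2]{BGMMT}. Let $\G(\rho)$ be the set of $\mu\in\M$ such that $\mu(\omega_\Lambda|\omega_{\Lambda^c})=\gamma^\rho_\Lambda(\omega_\Lambda|\omega_{\Lambda^c})$ almost everywhere, for all finite $\Lambda$. A DLR Gibbs measure has full support, so its continuous specification is unique. Hence each translation-invariant DLR Gibbs measure lies in some $\G(\rho)$.

\subsection{Pressure and weak cohomology}
We use the following standard facts \cite{Ruelle,Israel}. By uniform continuity,
\begin{equation}\label{dist}
S_{\Lambda_n}\phi(\omega)=H_n^\phi(\omega)+o(|\Lambda_n|).
\end{equation}
The function $H_n^\phi$ depends only on $\omega_{\Lambda_n}$, and
\begin{equation}\label{press}
P(\phi)=\lim_{n\to\infty}\frac{\log Z_n(\phi)}{|\Lambda_n|},\qquad Z_n(\phi)=\sum_{w\in E^{\Lambda_n}}e^{H_n^\phi(w)}.
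\end{equation}
The pressure is convex and continuous on $C(\Omega)$, and its subgradients at $\phi$ are the elements of $\es(\phi)$. Almost all ergodic components of an equilibrium state are equilibrium states. Finally,
\begin{equation}\label{unif}
\lim_{n\to\infty}\max_\omega\frac{S_{\Lambda_n}\phi(\omega)}{|\Lambda_n|}=\max_{\tau\in\M}\int\phi\,d\tau ,
\end{equation}
and for $d=1$ the same holds with $[0,n)$ in place of $\Lambda_n$.

Weakly cohomologous potentials have the same equilibrium states and, by \eqref{unif}, the same weak Bowen-Gibbs measures. They also have the same functions $r_n^{a,b}$, because $H_n^\phi(\omega)/|\Lambda_n|$ is the integral of $\phi$ against an invariant measure.

\section{The weak Bowen property of Gibbs measures}\label{sec:bowen}

\begin{lemma}\label{elem}
Let $\mu\in\M$ and $\phi,\psi\in C(\Omega)$.
\begin{itemize}
\item[(i)] If $\mu[w]\le e^{H_n^\phi(w)-H_n^\phi(u)+o(|\Lambda_n|)}\mu[u]$ for all $u,w\in E^{\Lambda_n}$, then $\mu$ is weak Bowen-Gibbs for $\phi$.
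\item[(ii)] If $\mu$ is weak Bowen-Gibbs for $\phi$, then $\mu\in\es(\phi)$. If it is also weak Bowen-Gibbs for $\psi$, then $\phi\sim\psi$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Multiply by $e^{H_n^\phi(u)}$. Summing over $u$ gives an upper bound, and summing over $w$ gives a lower bound. Together they read $\mu[w]=e^{H_n^\phi(w)+o(|\Lambda_n|)}/Z_n(\phi)$. Now use \eqref{dist} and \eqref{press}.

(ii) Integrating \eqref{wbg} against $\mu$ gives $h(\mu)+\int\phi\,d\mu=P(\phi)$. For the second claim, subtract the two versions of \eqref{wbg} and integrate against any $\tau\in\M$.
\end{proof}

Order $\Z^d$ lexicographically and, following \cite{MV}, attach to a cocycle $\rho$ the potential
$$
\phi_\rho(\omega)=\rho^{\la,\omega_0}(\bla_{<0}\,\omega_{\ge0}).
$$
The map $\rho\mapsto\phi_\rho$ is linear, and $\|\phi_\rho\|_\infty\le\|\rho\|$. For $d=1$ the next statement is contained in \cite[Section 5]{MV}. We include a proof for all $d$.

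\begin{thm}\label{gibbsweak}
Let $\rho$ be a cocycle. If $\xi=\eta$ outside $\Lambda_n$, then
\begin{equation}\label{block}
\rho(\xi,\eta)=S_{\Lambda_n}\phi_\rho(\xi)-S_{\Lambda_n}\phi_\rho(\eta)+o(|\Lambda_n|).
\end{equation}
Every $\mu\in\G(\rho)$ is weak Bowen-Gibbs for $\phi_\rho$.
\end{thm}

\begin{proof}
Given $\omega$ and $i\in\Lambda_n$, let $\zeta_{(i)}$ be obtained from $\omega$ by writing $\la$ at all $j\in\Lambda_n$ with $j<i$. Changing one site at a time gives
$$
\rho(\omega,\bla_{\Lambda_n}\omega_{\Lambda_n^c})=\sum_{i\in\Lambda_n}\rho^{\la,\omega_i}(S^i\zeta_{(i)}).
$$
If $i+\Lambda_k\subset\Lambda_n$, the $i$-th term is within $\var_k\rho$ of $\phi_\rho(S^i\omega)$. For fixed $k$ there are $o(|\Lambda_n|)$ other terms, each with error at most $2\|\rho\|$. As $k$ is arbitrary, the sum equals $S_{\Lambda_n}\phi_\rho(\omega)+o(|\Lambda_n|)$. Applying this to $\xi$ and $\eta$ proves \eqref{block}. By \eqref{block}, \eqref{dist} and the DLR equations, each $\mu\in\G(\rho)$ satisfies the hypothesis of Lemma \ref{elem}(i) for $\phi_\rho$.
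\end{proof}

\section{Periodic Orbits, Cocycles, and Potentials}\label{sec:periodic}

Periodicity gives $H_n^\phi(S^i\omega^{(n)})=H_n^\phi(\omega)$. Therefore, if $\xi$ and $\eta$ differ only at a site $i\in\Lambda_n$, then
\begin{equation}\label{site}
H_n^\phi(\xi)-H_n^\phi(\eta)=r_n^{\eta_i,\xi_i}(S^i\eta^{(n)}).
\end{equation}

\begin{prop}\label{per}
\textup{(i)} Let $\rho$ be a cocycle and $\phi\sim\phi_\rho$. Then $r_n^{a,b}(\omega)$ lies between the minimum and the maximum of $\rho^{a,b}$ on $[\omega_{\Lambda_n}]$. In particular, $r_n^{a,b}\to\rho^{a,b}$ uniformly.

\textup{(ii)} Let $\phi$ be periodically extensible. Then
$$
\rho^\phi(\xi,\eta)=\lim_{n\to\infty}\big(H_n^\phi(\xi)-H_n^\phi(\eta)\big)
$$
exists, uniformly over pairs that agree outside a given finite set. It is a cocycle, and $\phi\sim\phi_{\rho^\phi}$.
\end{prop}

\begin{proof}
(i) We may assume $\phi=\phi_\rho$. Fix $n$, and put $p=(\omega^a)^{(n)}$ and $q=(\omega^b)^{(n)}$. Let $2M+1$ be an odd multiple of $2n+1$, so that $\Lambda_M$ consists of $J=|\Lambda_M|/|\Lambda_n|$ period cells. By \eqref{dist} and \eqref{block}, as $M\to\infty$,
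$$
J\,r_n^{a,b}(\omega)=S_{\Lambda_M}\phi(q)-S_{\Lambda_M}\phi(p)=\rho(q_{\Lambda_M}p_{\Lambda_M^c},p)+o(J).
$$
Changing the centres of the cells one at a time writes the cocycle on the right as a sum of $J$ values that $\rho^{a,b}$ takes on $[\omega_{\Lambda_n}]$. Divide by $J$.

(ii) Let $r^{a,b}=\lim_n r_n^{a,b}$, a continuous function. For fixed $i$, the right side of \eqref{site} converges uniformly to $r^{\eta_i,\xi_i}(S^i\eta)$. Changing finitely many sites in turn, we see that $\rho=\rho^\phi$ exists and is a cocycle with $\rho^{a,b}=r^{a,b}$. With $\zeta_{(i)}$ as in the proof of Theorem \ref{gibbsweak},
$$
H_n^\phi(\omega)-|\Lambda_n|\phi(\bla)=\sum_{i\in\Lambda_n}r_n^{\la,\omega_i}\big(S^i\zeta_{(i)}^{(n)}\big).
$$
The terms are uniformly bounded. If $i+\Lambda_k\subset\Lambda_n$, the $i$-th term is within $\max_{a,b}\|r_n^{a,b}-r^{a,b}\|_\infty+\var_k\rho$ of $\phi_\rho(S^i\omega)$. Together with \eqref{dist}, this gives
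$$
S_{\Lambda_n}(\phi-\phi_\rho)=|\Lambda_n|\phi(\bla)+o(|\Lambda_n|).
$$
Hence $\phi\sim\phi_\rho$.
\end{proof}

The periodically extensible potentials form a vector space, on which $\phi\mapsto\rho^\phi$ is linear. Part (ii) of the next theorem is the counterpart, for potentials, of Sullivan's representation of a specification by a variation-summable interaction \cite{Sullivan,BGMMT}. Periodic sums give a short proof.

\begin{thm}\label{osc}
\textup{(i)} If $\psi\in C(\Omega)$ has summable oscillations, then it is periodically extensible,
$$
\rho^\psi(\xi,\eta)=\sum_{i\in\Z^d}\big[\psi(S^i\xi)-\psi(S^i\eta)\big],
\qquad\text{and}\qquad \|\rho^\psi\|\le\sum_i\delta_i\psi .
$$

\textup{(ii)} Every periodically extensible $\phi$ is weakly cohomologous to a potential with summable oscillations.
\end{thm}

\begin{proof}
(i) The $i$-th term of $r_n^{a,b}$ compares two configurations that differ only on $-i+(2n+1)\Z^d$. For $i\in\Lambda_n\setminus\Lambda_k$ these sets are disjoint and avoid $\Lambda_k$. So these terms contribute at most $\sum_{|j|>k}\delta_j\psi$ in absolute value. Each term with $i\in\Lambda_k$ converges uniformly to $\psi(S^i\omega^b)-\psi(S^i\omega^a)$. Let $n\to\infty$ and then $k\to\infty$.

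(ii) For a periodically extensible $\chi$, consider the local function
$$
T_n\chi=|\Lambda_n|^{-1}H_n^\chi-\chi(\bla).
$$
It vanishes at $\bla$. By \eqref{site} and Proposition \ref{per},
\begin{equation}\label{Tn}
\|T_n\chi\|_\infty\le\sum_i\delta_i(T_n\chi)\le\|\rho^\chi\|.
\end{equation}
By (i) and \eqref{site}, with $r_n^{a,b}$ computed for $\chi$,
$$
\rho^{T_n\chi}(\omega^b,\omega^a)=\frac1{|\Lambda_n|}\sum_{i\in\Lambda_n}r_n^{a,b}\big(S^i(S^{-i}\omega^a)^{(n)}\big).
$$
The argument of the $i$-th term agrees with $\omega^a$ on $\Lambda_k$ when $i+\Lambda_k\subset\Lambda_n$. Thus $\|\rho^{T_n\chi}-\rho^\chi\|\to0$.

Now put $\chi_0=\phi$ and $\chi_{k+1}=\chi_k-T_{n_k}\chi_k$, with $n_k$ so large that $\|\rho^{\chi_{k+1}}\|\le2^{-k}$. By \eqref{Tn}, $\psi=\sum_kT_{n_k}\chi_k$ is continuous and has summable oscillations. The bound in (i) gives
$$
\rho^\psi=\sum_k(\rho^{\chi_k}-\rho^{\chi_{k+1}})=\rho^\phi.
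$$
By Proposition \ref{per}(ii), $\psi\sim\phi$.
\end{proof}

\begin{remark}\label{nonext}\normalfont
Let $d=1$. For an extensible $\phi$, the limits of \eqref{ext} define a cocycle $\rho$ with $\phi\sim\phi_\rho$ \cite[Proposition 4.1 and Lemma 5.1]{MV}. So $\phi$ is periodically extensible. Potentials with summable oscillations are extensible. Hence the periodically extensible potentials are exactly those weakly cohomologous to extensible ones.

They need not be extensible themselves. Let $q_k$ be the indicator of $[\bla_{[0,4^k)}]$, and put $\phi=\sum_{k\ge1}2^{-k}(q_k-q_k\circ S^{4^k})$. Then $\phi\sim0$, so $r_n^{a,b}=0$. Evaluate \eqref{ext} at $\omega=\bla$, $a=\la$, $b=\lb$. Every summand of $\phi$ makes a non-positive contribution, and the $k$-th contributes $-2^k$ when $n=4^k-1$. So \eqref{ext} is unbounded.
\end{remark}

\section{Proofs}\label{sec:proofs}

We begin with two lemmas. The first compares the measures of two cylinders. The idea of differentiating the pressure in the direction of a cylinder indicator is taken from \cite{PS19}. Here we use two indicators and a step of explicit size, so that no summability is needed.

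\begin{lemma}\label{key}
Let $\phi,\psi\in C(\Omega)$ satisfy $|\int(\phi-\psi)\,d\tau|\le\kappa$ for all $\tau\in\M$. Let $u,w\in E^{\Lambda_m}$ and $R\in\R$. Suppose that, for infinitely many $n$,
$$
\sup_\omega\big[H_n^\psi(w\,\omega_{\Lambda_m^c})-H_n^\psi(u\,\omega_{\Lambda_m^c})\big]\le R.
$$
Then for $\mu\in\es(\phi)$, $\varepsilon>0$ and $K=e^{R+\varepsilon}$,
$$
\mu[w]\le K\mu[u]+2\kappa\,\varepsilon^{-1}(1+K)|\Lambda_{2m}|.
$$
In particular, if $\psi=\phi$, then $\mu[w]\le e^R\mu[u]$.
\end{lemma}

\begin{proof}
Put $g=\mathbf 1_{[w]}-K\mathbf 1_{[u]}$ and $t=\varepsilon/((1+K)|\Lambda_{2m}|)$. Take $n\ge2m$ as in the hypothesis, and let $\pi_s$ be the probability on $E^{\Lambda_n}$ proportional to $\exp H_n^{\psi+sg}$.

Replacing $u$ by $w$ affects at most $|\Lambda_{2m}|$ terms of $H_n^g$, each by at most $1+K$. For $0\le s\le t$ it therefore raises $H_n^{\psi+sg}$ by at most $R+\varepsilon$, whence $\pi_s[w]\le K\pi_s[u]$. The measure $\pi_s$ is invariant under translations of the torus $\Z^d/(2n+1)\Z^d$. Consequently,
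$$
\frac{d}{ds}\log Z_n(\psi+sg)=|\Lambda_n|\big(\pi_s[w]-K\pi_s[u]\big)\le0,\qquad 0\le s\le t.
$$
By \eqref{press}, $P(\psi+tg)\le P(\psi)\le P(\phi)+\kappa$. On the other hand,
$$
P(\psi+tg)\ge h(\mu)+\int(\psi+tg)\,d\mu\ge P(\phi)-\kappa+t\int g\,d\mu .
$$
Thus $\int g\,d\mu\le2\kappa/t$, which is the claim. For $\psi=\phi$, take $\kappa=0$ and let $\varepsilon\to0$.
\end{proof}

\begin{defin}
A potential $\phi$ is \textit{tame} if for every $C>0$ there are $\psi_m\in C(\Omega)$ with the following two properties. First, for all large $m$,
\begin{equation}\label{tame1}
\sup_{\tau\in\M}\Big|\int(\phi-\psi_m)\,d\tau\Big|\le e^{-C|\Lambda_m|}.
\end{equation}
Second, with the supremum taken over pairs that agree outside $\Lambda_m$,
\begin{equation}\label{tame2}
\limsup_{n\to\infty}\ \sup_{\xi,\eta}\big|H_n^{\psi_m}(\xi)-H_n^{\psi_m}(\eta)-S_{\Lambda_m}\phi(\xi)+S_{\Lambda_m}\phi(\eta)\big|=o(|\Lambda_m|).
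\end{equation}
\end{defin}

A sum of two tame potentials is tame.

\begin{lemma}\label{tame}
If $\phi$ is tame, then every $\mu\in\es(\phi)$ is weak Bowen-Gibbs for $\phi$.
\end{lemma}

\begin{proof}
Put $M=|\Lambda_m|$, $A=2\|\phi\|_\infty+1$ and $C=2A+\log|E|+1$. By \eqref{tame2} and \eqref{dist}, Lemma \ref{key} applies to all $u,w\in E^{\Lambda_m}$ with $\psi=\psi_m$, $\kappa=e^{-CM}$, $\varepsilon=1$ and
$$
K=K(u,w)=\exp\big(H_m^\phi(w)-H_m^\phi(u)+o(M)\big).
$$
For large $m$ we have $K\le e^{AM}$, and the remainder in Lemma \ref{key} is at most $2^{d+2}Me^{(A-C)M}$. Hence, for large $m$,
\begin{equation}\label{absorb}
\mu[w]\le K(u,w)\mu[u]+\theta,\qquad \theta=\tfrac14e^{-AM}|E|^{-M}.
\end{equation}
First choose $w$ with $\mu[w]\ge|E|^{-M}$. Then \eqref{absorb} shows that $\mu[u]\ge2\theta$ for every $u$. So for arbitrary $u,w$ the term $\theta$ in \eqref{absorb} is at most $\mu[w]/2$, and $\mu[w]\le2K(u,w)\mu[u]$. Lemma \ref{elem}(i) completes the proof.
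\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The equivalence of (1) and (4) follows from Theorem \ref{osc}.

\smallskip
\textit{(1)$\Rightarrow$(2).} Let $\rho=\rho^\phi$ and $\mu\in\es(\phi)$. By Proposition \ref{per}(ii) and Lemma \ref{key}, for all $u,w\in E^{\Lambda_m}$,
$$
\mu[w]\le\mu[u]\,\exp\sup_\omega\rho(w\,\omega_{\Lambda_m^c},u\,\omega_{\Lambda_m^c}).
$$
In particular, all cylinders have positive measure. Let $\xi=\eta$ outside a finite set $\Lambda$. Apply the inequality in both directions to $\xi_{\Lambda_m}$ and $\eta_{\Lambda_m}$. The continuity of $\rho$ gives $\mu[\xi_{\Lambda_m}]/\mu[\eta_{\Lambda_m}]\to e^{\rho(\xi,\eta)}$. Hence
$$
\mu(\omega_\Lambda|\omega_{\Lambda_m\setminus\Lambda})\longrightarrow\gamma^\rho_\Lambda(\omega_\Lambda|\omega_{\Lambda^c}),
$$
and $\mu\in\G(\rho)$ by martingale convergence.

Every element of $\G(\rho)$ is weak Bowen-Gibbs for $\phi_\rho$ by Theorem \ref{gibbsweak}, and so for $\phi\sim\phi_\rho$. This proves (2). With Lemma \ref{elem}(ii), it also proves the final assertion of the theorem:
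\begin{equation}\label{equal}
\es(\phi)=\G(\rho^\phi)\quad\text{for every periodically extensible }\phi .
\end{equation}

\textit{(2)$\Rightarrow$(3).} Equilibrium states exist.

\smallskip
\textit{(3)$\Rightarrow$(1).} The measure in (3) lies in some $\G(\rho)$, so it is weak Bowen-Gibbs for both $\phi$ and $\phi_\rho$. By Lemma \ref{elem}(ii), $\phi\sim\phi_\rho$. Apply Proposition \ref{per}(i).

\smallskip
\textit{(1)$\Rightarrow$(5).} Apply \eqref{equal} to $\phi+f$, and take $\mathcal K=\{\rho^\phi\}$.

\smallskip
\textit{(5)$\Rightarrow$(1).} We use Israel's method of producing phase coexistence by long-range perturbations \cite[Chapter V]{Israel}. For $\tau\in\M$ and $\chi\in C(\Omega)$, let $W_\tau(\chi)$ be the standard deviation of $\int\chi\,d\tau'$ over the ergodic components $\tau'$ of $\tau$. This is a seminorm bounded by $\|\chi\|_\infty$. By the mean ergodic theorem,
\begin{equation}\label{W}
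W_\tau(\chi)^2=\lim_{n\to\infty}\frac1{|\Lambda_n|}\sum_{i\in\Lambda_n}\int\chi\cdot(\chi\circ S^i)\,d\tau-\Big(\int\chi\,d\tau\Big)^2 .
\end{equation}
Let $(\nu_k)_{k\ge1}$ be dense in the set of ergodic measures, and put $\nu=\sum_k2^{-k}\nu_k$. Then $W_\nu(\chi)=0$ only if $\chi\sim0$.

Suppose that (1) fails. By Proposition \ref{per}(i), no element of the compact set $\mathcal X=\{\phi-\phi_\rho:\rho\in\mathcal K\}$ is weakly cohomologous to $0$. So $W_\nu\ge4c$ on $\mathcal X$ for some $c>0$. Choose local functions $\chi_1,\dots,\chi_l$, each within distance $c$ of $\mathcal X$, whose $c$-neighbourhoods cover $\mathcal X$. Then $W_\nu(\chi_j)\ge3c$.

Let $(g_k)$ enumerate the functions $\chi_j$ and $\chi_j\cdot(\chi_j\circ S^i)$ for $j\le l$ and $i\in\Z^d$. They are uniformly bounded, and each depends on a uniformly bounded number of sites. So $f_t=\sum_kt_kg_k$ has summable oscillations for every $t\in\ell^1$. The function
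$$
F(t)=P(\phi+f_t)-\int f_t\,d\nu
$$
is convex and continuous on $\ell^1$, and is bounded below by $h(\nu)+\int\phi\,d\nu$. By the Br{\o}ndsted-Rockafellar theorem \cite{BR}, such a function has subgradients of arbitrarily small norm. By the chain rule, the subgradients of $F$ at $t$ are the sequences $(\int g_k\,d\mu-\int g_k\,d\nu)_k\in\ell^\infty$ with $\mu\in\es(\phi+f_t)$. In view of \eqref{W}, we obtain $f=f_t$ and $\mu\in\es(\phi+f)$ with $W_\mu(\chi_j)\ge2c$ for all $j$. Hence $W_\mu\ge c$ on $\mathcal X$.

By (5), $\mu\in\G(\rho+\rho^f)$ for some $\rho\in\mathcal K$. By Proposition \ref{per}(i) and \eqref{equal}, this set equals $\es(\phi_\rho+f)$. Almost every ergodic component $\tau'$ of $\mu$ is thus an equilibrium state for both $\phi+f$ and $\phi_\rho+f$, and so
$$
\int(\phi-\phi_\rho)\,d\tau'=P(\phi+f)-P(\phi_\rho+f).
$$
Therefore $W_\mu(\phi-\phi_\rho)=0$, a contradiction.
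\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
For $\mu$-almost every $\omega$, the cylinders $[\omega_{\Lambda_m\setminus\{0\}}]$ have positive measure and $\mu(\,\cdot\,|\omega_{\Lambda_m\setminus\{0\}})\to\mu(\,\cdot\,|\omega_{\{0\}^c})$. Fix such an $\omega$ and a real number $R>\bar r^{a,b}(\omega)$. For all large $m$, Lemma \ref{key} with $\psi=\phi$ gives $\mu[\omega^b_{\Lambda_m}]\le e^R\mu[\omega^a_{\Lambda_m}]$. Divide by $\mu[\omega_{\Lambda_m\setminus\{0\}}]$, let $m\to\infty$, and then let $R\downarrow\bar r^{a,b}(\omega)$. Where the finite limit exists we have $\bar r^{b,a}=-\bar r^{a,b}$, so exchanging $a$ and $b$ gives equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
\textbf{(1).} By Lemma \ref{tame}, it suffices to show that $\phi_1$ and $\phi_2$ are tame. For $\phi_1$ take $\psi_m=\phi_1$. Then \eqref{tame2} follows from Proposition \ref{per}(ii), \eqref{block} and \eqref{unif}. For $\phi_2$, fix $C>0$ and put $N=\lceil e^{2C|\Lambda_m|}\rceil$. Below, $\xi=\eta$ outside $\Lambda_m$.

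\textit{First case: the condition on variations.} Write $v_k=\var_k\phi_2$, so that $V(N)=o(\log N)=o(m^d)$. Put $\psi_m(\omega)=\phi_2(\omega_{\Lambda_N}\bla_{\Lambda_N^c})$. For large $m$,
$$
\|\phi_2-\psi_m\|_\infty\le v_N\le V(N)/N\le N^{-1/2},
$$
which gives \eqref{tame1}. For large $n$,
$$
H_n^{\psi_m}(\xi)-H_n^{\psi_m}(\eta)=\sum_{i\in\Lambda_{m+N}}\big[\psi_m(S^i\xi)-\psi_m(S^i\eta)\big].
$$
The terms with $i\in\Lambda_m$ add up to $S_{\Lambda_m}\phi_2(\xi)-S_{\Lambda_m}\phi_2(\eta)$, with error at most $2v_N|\Lambda_m|$. A term with $|i|=m+k$, $k\ge1$, is at most $v_k$ in absolute value. Up to a factor depending only on $d$, these terms contribute at most
$$
\sum_{k=1}^N(m+k)^{d-1}v_k\le(2m)^{d-1}\sum_{k=1}^mv_k+2^{d-1}V(N)=o(m^d).
$$
This proves \eqref{tame2}.

\textit{Second case: $d=1$ and $D_n(\phi_2)=o(\log n)$.} Put $D=\max_{k\le N}D_k(\phi_2)=o(m)$ and
$$
\psi_m(\omega)=N^{-1}S_{[0,N)}\phi_2(\omega_{[0,N)}\bla_{[0,N)^c}).
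$$
This function is within $D/N$ of $N^{-1}S_{[0,N)}\phi_2$, which gives \eqref{tame1}. For large $n$, the difference $H_n^{\psi_m}(\xi)-H_n^{\psi_m}(\eta)$ has one term for each of the $N+2m$ intervals $I$ of length $N$ that meet $\Lambda_m$. The set $I\setminus\Lambda_m$ consists of at most two intervals, and $\xi=\eta$ on them. So the term of $I$ is within $4D/N$ of
$$
N^{-1}\big[S_{I\cap\Lambda_m}\phi_2(\xi)-S_{I\cap\Lambda_m}\phi_2(\eta)\big].
$$
Each site of $\Lambda_m$ lies in exactly $N$ of the intervals. Hence the left side of \eqref{tame2} is at most $4D(N+2m)/N=o(m)$.

\medskip
\textbf{(2).} The idea is to penalize a block of $\lb$'s from exponentially far away, where the ergodic sum over the block does not see the penalty.

\textit{First step: the potential.} There are $c>0$ and infinitely many $N$ with $V(N)\ge c\log N$. For such $N$, let $m(N)$ be the least $m\ge1$ with
\begin{equation}\label{mN}
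2^{|\Lambda_m|/2}\ge2|\Lambda_{2N}|.
\end{equation}
Then $m(N)\to\infty$ and $|\Lambda_{m(N)}|=O(\log N)$. Choose such numbers $N_j$, with $m_j=m(N_j)$, so that
$$
2m_j<N_j<m_{j+1},\qquad v_{m_{j+1}}\le v_{N_j}/2.
$$
Let $k_j(\omega)\in[m_j,\infty]$ be the least $k$ for which $\Lambda_k$ contains a translate of $\Lambda_{m_j}$ filled with $\lb$'s. Put $\psi_j=-v_{k_j}$ if $k_j\le N_j$, and $\psi_j=0$ otherwise. Define $\phi=\frac12\sum_j\psi_j$.

If $\xi_i=\eta_i$ for $|i|<n$, then $k_j(\xi)$ and $k_j(\eta)$ are equal or are both at least $\max(n,m_j)$. So $\var_n\psi_j\le v_{\max(n,m_j)}$, and $\var_n\psi_j=0$ for $n>N_j$. If $j$ is least with $N_j\ge n$, then
$$
2\,\var_n\phi\le v_n+\sum_{l>j}v_{m_l}\le v_n+v_{N_j}\le2v_n .
$$

\textit{Second step: blocks are often isolated.} Let $\mu\in\es(\phi)$. Replacing $\lb$'s by $\la$'s cannot decrease any $\psi_j$, so $r_n^{\la,\lb}\le0$. By Theorem \ref{B}, the conditional probability of $\lb$ at a site, given all other sites, is at most $1/2$.

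Write $m=m_j$ and $N=N_j$. Let $B$ be the event that $\Lambda_m$ is filled with $\lb$'s. Let $G\subset B$ be the event that, in addition, every translate of $\Lambda_m$ in $\Lambda_{2N}$ filled with $\lb$'s contains the origin. A translate that misses the origin has at least $|\Lambda_m|/2$ sites outside $\Lambda_m$. By \eqref{mN},
$$
\mu(B\setminus G)\le|\Lambda_{2N}|\,2^{-|\Lambda_m|/2}\mu(B)\le\mu(B)/2 .
$$

\textit{Third step: isolated blocks are too rare.} Let $\omega\in G$, $n\ge2N$ and $|i|\le N-m$. Then $k_j(S^i\omega^{(n)})\le|i|+m$, whereas $k_j(S^i(\omega^{\la})^{(n)})>N$. All other contributions to $r_n^{\la,\lb}(\omega)$ are non-positive. For $k>2m$ there are at least $(k/2)^{d-1}$ sites with $|i|+m=k$. Hence
$$
r_n^{\la,\lb}(\omega)\le-\frac12\sum_{|i|\le N-m}v_{|i|+m}\le-2^{-d}\big(V(N)-V(2m)\big).
$$
We have $V(2m)=o(m^d)$, $V(N)\ge c\log N$ and $|\Lambda_m|=O(\log N)$. So for some $c'>0$ and all large $j$, the right side is at most $-c'|\Lambda_m|$. Put $B'=\{\omega^{\la}:\omega\in B\}$. Apply Lemma \ref{key} to each of the patterns on $\Lambda_{2N}$ that make up $G$, and sum. This yields
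$$
\mu(B)\le2\mu(G)\le2e^{-c'|\Lambda_m|}\mu(B').
$$
However, $B$ and $B'$ are cylinders on $\Lambda_m$ that differ at one site. If \eqref{wbg} held, we would have
$$
\Big|\log\frac{\mu(B)}{\mu(B')}\Big|\le\sum_{i\in\Lambda_m}\delta_i\phi+o(|\Lambda_m|)=o(|\Lambda_m|),
$$
a contradiction.

\medskip
\textbf{(3).} We use a potential of Hofbauer's type \cite{Hofbauer}. Put $k(\omega)=\inf\{|i|:\omega_i=\lb\}$ and $\phi(\omega)=-v_{k(\omega)}$, where $v_\infty=0$. Then $\var_n\phi\le v_n$, and every term of $r_n^{\la,\lb}$ is non-positive. For $l\le m\le n$ and $\omega\in[\bla_{\Lambda_m}]$, keeping only the terms with $|i|\le l$ gives
$$
r_n^{\la,\lb}(\omega)\le-\sum_{|i|\le l}v_{|i|}+|\Lambda_l|\,v_{m-l}.
$$
Since $V$ is unbounded, the right side can be made arbitrarily negative by choosing first $l$ and then $m$. If some $\mu\in\es(\phi)$ belonged to $\G(\rho)$, Lemma \ref{key} would give
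$$
\mu[\lb_0\,\bla_{\Lambda_m\setminus\{0\}}]\big/\mu[\bla_{\Lambda_m}]\longrightarrow0 .
$$
But the DLR equations bound this ratio below by $e^{-\|\rho\|}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Potentials with prescribed maximizing measures or pressure functions were constructed in \cite{Jenkinson,KQ}. Here we must control all H\"older perturbations at once.

A H\"older potential $f$ has a unique equilibrium state $\mu_f$, which is ergodic \cite{Bowen}. It is DLR Gibbs by Theorem \ref{A}. Uniqueness and the upper semicontinuity of entropy make $f\mapsto\mu_f$ continuous for the uniform norm. The sets
$$
\mathcal F_k=\{f:\ \|f\|_\infty\le k,\ \var_nf\le k(1-1/k)^n\text{ for all }n\},\qquad k\ge2,
$$
are compact and increasing, and they exhaust the H\"older potentials. Write $A_L\psi=L^{-1}S_{[0,L)}\psi$.

\textit{First step: the construction.} Put $\psi_1(\omega)=\omega_0$ and $\psi_2(\omega)=-\omega_0$. Suppose that $k\ge2$ and that the local functions $\psi_1,\dots,\psi_k$ are given. Let $\mathcal C_k$ be their convex hull, and put
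$$
Q_k(\tau)=\min_{j\le k}\int\psi_j\,d\tau,\qquad
\mathcal N_k=\{\mu_{f+\beta g}:\ f\in\mathcal F_k,\ 0\le\beta\le k,\ g\in\mathcal C_k\}.
$$
The set $\mathcal N_k$ is compact and consists of ergodic measures. Define
$$
\psi_{k+1}=\min_{j\le k}A_{L_k}\psi_j+2^{-k}.
$$
Whatever the value of $L_k$,
\begin{equation}\label{up}
\int\psi_{k+1}\,d\tau\le Q_k(\tau)+2^{-k}\qquad\text{for all }\tau\in\M .
\end{equation}
We take for $L_k$ a power of $2$ so large that
\begin{align}
\int\psi_{k+1}\,d\tau&\ge Q_k(\tau)&&\text{for all }\tau\in\mathcal N_k,\label{low}\\
\|\psi_{k+1}-A_{L_k}\psi_k\|_\infty&\le2^{2-k}&&\text{if }k\ge3.\label{close}
\end{align}

Both requirements can be met. The continuous functions $\tau\mapsto\int\min_{j\le k}A_L\psi_j\,d\tau$ increase along powers of $2$, by concavity of the minimum. They converge to $Q_k$ at every ergodic $\tau$, and Dini's theorem makes the convergence uniform on $\mathcal N_k$. This gives \eqref{low}. Next, \eqref{up} at the previous stage shows that $\int(\psi_k-\psi_j)\,d\tau\le2^{1-k}$ for all $j\le k$ and all $\tau$. By \eqref{unif}, $A_L\psi_k\le A_L\psi_j+2^{2-k}$ for large $L$. This gives \eqref{close}.

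By \eqref{close}, the potential
$$
\phi=\psi_3+\sum_{k\ge3}(\psi_{k+1}-A_{L_k}\psi_k)
$$
is continuous, and $\int\phi\,d\tau=\lim_k\int\psi_k\,d\tau$. By \eqref{up}, this limit equals $\inf_kQ_k(\tau)$. The sets $\mathcal N_k$ increase, so \eqref{low} gives $Q_l=Q_k$ on $\mathcal N_k$ for all $l\ge k$. Therefore
\begin{equation}\label{touch}
\int\phi\,d\tau\le Q_k(\tau)\quad\text{for all }\tau\in\M,\quad\text{with equality on }\mathcal N_k .
\end{equation}

\textit{Second step: the equilibrium states.} The case $\beta=0$ is clear. Let $\beta>0$, and choose $k\ge\beta$ with $f\in\mathcal F_k$. Let $g$ minimize $P(f+\beta g)$ over $\mathcal C_k$, and put $\mu=\mu_{f+\beta g}\in\mathcal N_k$. For $j\le k$, $0<t\le1$ and $g_t=g+t(\psi_j-g)$,
$$
0\le P(f+\beta g_t)-P(f+\beta g)\le\beta t\int(\psi_j-g)\,d\mu_{f+\beta g_t}.
$$
Dividing by $t$ and letting $t\to0$ gives $\int g\,d\mu\le\int\psi_j\,d\mu$. So $\int g\,d\mu=Q_k(\mu)=\int\phi\,d\mu$. By \eqref{touch}, every $\tau\in\M$ satisfies
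$$
h(\tau)+\int(f+\beta\phi)\,d\tau\le h(\tau)+\int(f+\beta g)\,d\tau\le P(f+\beta g).
$$
Both inequalities are equalities at $\mu$, and the second is strict elsewhere. Hence $\es(f+\beta\phi)=\{\mu\}$.

\textit{Third step: $\phi$ is not periodically extensible.} Let $\lambda\in\mathcal N_2$ be the uniform Bernoulli measure. By \eqref{touch}, $\int\phi\,d\tau\le-|\int\omega_0\,d\tau|$ for all $\tau$, and $\int\phi\,d\lambda=0$. So $\es(\phi)=\{\lambda\}$ and $\phi\not\sim0$. The measure $\lambda$ is weak Bowen-Gibbs for $0$, so by Lemma \ref{elem}(ii) it is not weak Bowen-Gibbs for $\phi$. Theorem \ref{A} completes the proof.
\end{proof}

\end{document}
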